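# Massive MIMO Forward Link SIR Distributions: An Elementary Derivation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short, self-contained proof of the signal-to-interference ratio (SIR) distributions and spectral efficiencies that George, Lozano and Haenggi obtained for massive MIMO conjugate beamforming. It covers both of their power allocations, with a fixed or Poisson number of users. The key step is that a user's interference-to-signal ratio becomes exactly exponential when a certain independent variable in $(0,1)$ is added to it. This yields the lower tail of the SIR, through bounds valid at every threshold, with no Tauberian theorem. The closed-form part of the distribution follows from a three-term algebraic identity, with no factorial moment measures. We also correct the constant in the published lower tail.

## I. Introduction

The forward link of a massive MIMO cellular network admits an analytical description when the shadowing is strong. George, Lozano and Haenggi [1] found the SIR distribution and the average spectral efficiency under uniform and equal-SIR power allocations. These expressions, their Propositions 1–6, are the main result of that work.

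The proofs in [1] import their hardest ingredient, the distribution of the single-user SIR. It is quoted from [2], which assembles it from separate sources. The closed-form branches come from coverage analyses which, below 0 dB, involve multiple coverage and the factorial moment measures of the SIR process [3]. The Laplace transform and the lower tail come from [4]. The tail exponent is a pole of that transform, and the established passage from a pole to a tail is a contour argument or a complex Tauberian theorem [5].

We prove all six propositions without assuming any of these results. The proof writes one function in three ways:

- As an integral, which gives the Laplace transform.
- As a product, which exhibits the interference-to-signal ratio as an exponential variable minus a bounded one. The lower tail then costs one exchange of integrals.
- As a sum, which gives both closed-form branches at once.

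The simplification lies in the last two steps. The transform goes back to Darling [6], and we reproduce the conditioning argument of [7] for it. The product borrows from Cramér–Lundberg ruin theory the idea of dividing out the real root of a Laplace exponent [8]; we have not seen it applied to this distribution. The use of the sum is a finite version of an expansion familiar from the study of longest excursions, where the same law arises [9]–[11]. The final passage from transforms to integral formulas follows [12], [13], as it does in [1].

Our hypotheses are exactly those of [1], including its Poisson model for the propagation losses and its neglect of noise and pilot contamination. Two printed statements need amending. The asymptotic equality for the lower tail holds for logarithms, but as a ratio it lacks a constant factor, which we supply. Also, a factorial is misplaced in [1, Prop. 3].

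Section II sets out the model and Section III states three lemmas. Sections IV and V give the SIR distributions and Section VI the spectral efficiencies, with the propositions numbered as in [1]. Section VII concludes. The proof occupies Appendices A–D, while Appendix E is a supplement on the corrected constant.

## II. Network Modeling

### A. Large-scale Modeling

Let $\eta>2$ be the path loss exponent and $\delta=2/\eta$. A user has large-scale gains $G_0>G_1>\cdots$ from the base stations (BSs) and is served by the strongest. As in [1, Sec. II-A], the losses $\{1/G_\ell\}$ form a Poisson point process (PPP) whose mean number of points in $[0,t]$ is $ct^\delta$, for some $c>0$. This model is motivated by the strong-shadowing limit of general geometries [7].

The single-user SIR is denoted by $\rho$, and its reciprocal by

$$X=\frac1\rho=\sum_{\ell\ge1}\frac{G_\ell}{G_0}.$$

The $K$ users of the BS of interest see independent copies $X_0,\dots,X_{K-1}$ of $X$. The number $K$ is either fixed, or Poisson with mean $\bar K$ and independent of these copies.

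### B. Conjugate Beamforming

Each BS has $N_{\rm a}$ antennas and radiates power $P$, of which user $k$ is allocated $P_k$. For independent fading vectors $\boldsymbol h,\boldsymbol h'\sim\mathcal N_{\mathbb C}(\boldsymbol 0,\boldsymbol I)$,

$$\mathbb E\|\boldsymbol h\|^2=\operatorname{var}\|\boldsymbol h\|^2=\mathbb E|\boldsymbol h^*\boldsymbol h'|^2=N_{\rm a}.$$

The precoder is $\boldsymbol h/\sqrt{N_{\rm a}}$, and the receiver treats the mean precoded channel as the useful one. It thus sees signal power $N_{\rm a}P_kG_0$ and interference power $P\sum_{\ell\ge0}G_\ell$, self-interference included. Hence $\mathsf{SIR}_k=N_{\rm a}(P_k/P)/(1+X_k)$.

The uniform allocation $P_k=P/K$ and the equal-SIR allocation $P_k\propto1+X_k$ give

$$\frac1{\mathsf{SIR}^{\sf Unif}_k}=\frac K{N_{\rm a}}(1+X_k),\qquad \frac1{\mathsf{SIR}^{\sf Eq}}=\frac1{N_{\rm a}}\sum_{k=0}^{K-1}(1+X_k).\tag{1}$$

We denote the cumulative distribution functions (CDFs) of these two SIRs by $F^{\sf Unif}$ and $F^{\sf Eq}$.

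## III. Spatial Distribution of $\rho$

Let $M(s)={}_1F_1(1,1-\delta,s)$ be the Kummer function. The function behind the whole analysis is

$$\Psi(s)=1+\delta\int_0^1(1-e^{-su})\,u^{-\delta-1}\,du,\qquad s\in\mathbb C.\tag{2}$$

**Lemma 1.** *We have $\Psi(s)=e^{-s}M(s)=-\delta s^\delta\gamma(-\delta,s)$, where $\gamma$ is the lower incomplete gamma function. Moreover, $\mathbb E[X]=\delta/(1-\delta)$ and*

$$\mathbb E[e^{-sX}]=\frac1{\Psi(s)},\qquad \Re s\ge0.$$

*Proof.* See Appendix A. ∎

On the real line, $\Psi$ is continuous and strictly increasing, with $\Psi(0)=1$ and $\Psi(s)\le1+s\delta/(1-\delta)$. It therefore has exactly one real zero, which is negative. By Lemma 1, this zero is the parameter $s^\star$ of [1]. We put $a=-s^\star>0$.

**Lemma 2.** *There is a random variable $V\in(0,1)$, independent of $X$, such that $X+V$ is exponential with rate $a$. Consequently,*

$$e^{-a(x+1)}\le\mathbb P[X>x]\le e^{-ax},\qquad x\ge0.\tag{3}$$

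*Proof.* See Appendix B. ∎

For the closed forms, let

$$\operatorname{sinc}\delta=\frac{\sin\pi\delta}{\pi\delta}=\frac1{\Gamma(1-\delta)\Gamma(1+\delta)},\qquad B_\delta(y)=\frac{\delta\;{}_2F_1(1,\delta+1;2\delta+2;-1/y)}{y^{1+2\delta}\,\Gamma(2\delta+2)\,\Gamma^2(1-\delta)}.$$

**Lemma 3.** *The variable $X$ has no atoms, and*

$$\mathbb P[X>x]=\begin{cases}1-x^\delta\operatorname{sinc}\delta,&0\le x\le1,\\[2pt] 1-x^\delta\operatorname{sinc}\delta+B_\delta\!\left(\frac1{x-1}\right),&1<x\le2.\end{cases}$$

*Proof.* See Appendix C. ∎

## IV. Spatial SIR Distributions with Fixed $K$

By (1), both CDFs equal $1$ for $\theta\ge N_{\rm a}/K$. In this section, $0<\theta<N_{\rm a}/K$.

### A. Uniform Power Allocation

**Proposition 1.** *Let $x=\frac{N_{\rm a}}{\theta K}-1$. Then*

$$e^{s^\star(x+1)}\le F^{\sf Unif}(\theta)\le e^{s^\star x}\tag{4}$$

*and*

$$F^{\sf Unif}(\theta)=\begin{cases}1-x^\delta\operatorname{sinc}\delta+B_\delta\!\left(\frac{\theta K}{N_{\rm a}-2\theta K}\right),&\frac{N_{\rm a}}{3K}\le\theta<\frac{N_{\rm a}}{2K},\\[4pt] 1-x^\delta\operatorname{sinc}\delta,&\frac{N_{\rm a}}{2K}\le\theta<\frac{N_{\rm a}}K.\end{cases}\tag{5}$$

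*Over the entire range, $F^{\sf Unif}(\theta)=\frac12-\frac1\pi I_K(\theta)$, where*

$$I_K(\theta)=\int_0^\infty\Im\left\{\frac{e^{i\omega/(1-\theta K/N_{\rm a})}}{M\!\left(\frac{i\theta\omega}{N_{\rm a}/K-\theta}\right)}\right\}\frac{d\omega}\omega.\tag{6}$$

*Proof.* See Appendix D. ∎

The lower tail appears in [1] as $F^{\sf Unif}(\theta)\simeq e^{s^\star x}$ for $\theta\to0$. The bounds (4) prove this on the logarithmic scale with an explicit error: $\log F^{\sf Unif}(\theta)$ is always within $a$ of $s^\star x$.

The statement cannot hold in the sense that the ratio $r(x)=e^{ax}\,\mathbb P[X>x]$ tends to $1$. Lemma 2 gives $\mathbb E[e^{aV}r(x-V)]=1$ for $x\ge0$, so $r\to1$ would force $\mathbb E[e^{aV}]=1$, whereas $V>0$. The correct ratio statement, proved in Appendix E, is

$$F^{\sf Unif}(\theta)\sim\frac{e^{s^\star}}\delta\,e^{s^\star x},\qquad\theta\to0.\tag{7}$$

For $x>2$, [1] joins the exponential to (5) by a constant segment. This amounts to the approximation $\tilde F(\theta)=\min\{\mathbb P[X>2],\,e^{s^\star x}\}$, with $\tilde F=F^{\sf Unif}$ for $x\le2$. By (4) and monotonicity,

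$$F^{\sf Unif}\le\tilde F\le e^aF^{\sf Unif}.\tag{8}$$

**Example 1.** Let $\eta=4$, so that $s^\star\approx-0.854$, and take $\theta=N_{\rm a}/(3K)$. Then (5) gives $1-(4\sqrt2-3)/\pi\approx0.1543$. The bounds (4) are $0.077$ and $0.181$, while the right side of (7) is already $0.1543$ to four decimals.

### B. Equal-SIR Power Allocation

**Proposition 2.** *With a fixed $K$,*

$$F^{\sf Eq}(\theta)=\frac12-\frac1\pi\int_0^\infty\Im\left\{\frac{e^{i\omega}}{M(i\theta\omega/N_{\rm a})^K}\right\}\frac{d\omega}\omega.\tag{9}$$

*As $N_{\rm a},K\to\infty$ with a fixed ratio, $\mathsf{SIR}^{\sf Eq}\to(1-\delta)N_{\rm a}/K$ almost surely.*

*Proof.* See Appendix D. ∎

## V. Spatial SIR Distributions with Poisson-distributed $K$

Per-user quantities are now conditioned on $K\ge1$, so that $K=k$ has probability

$$p_k=\frac{\bar K^k}{k!\,(e^{\bar K}-1)},\qquad k\ge1.$$

### A. Uniform Power Allocation

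**Proposition 3.** *For $\theta>0$, let $n=\lceil N_{\rm a}/\theta\rceil$ and*

$$q=\sum_{k\ge n}p_k=\frac{1-\Gamma(n,\bar K)/(n-1)!}{1-e^{-\bar K}},$$

*where $\Gamma(\cdot,\cdot)$ is the upper incomplete gamma function. Then*

$$F^{\sf Unif}(\theta)=\frac12-\frac1\pi\sum_{k=1}^{n-1}p_kI_k(\theta)+\frac q2.\tag{10}$$

*The closed-form approximation $q+\sum_{k=1}^{n-1}p_k\tilde F(\theta)|_{K=k}$ lies between $F^{\sf Unif}(\theta)$ and $e^aF^{\sf Unif}(\theta)$.*

*Proof.* See Appendix D. ∎

In the statement of [1, Prop. 3], the factor $(n-1)!$ divides the whole numerator of $q$. The form above agrees with the derivation in [1, App. D].

### B. Equal-SIR Power Allocation

**Proposition 4.** *For $\theta>0$,*

$$F^{\sf Eq}(\theta)=\frac12-\frac1{\pi(e^{\bar K}-1)}\int_0^\infty\Im\left\{e^{i\omega}\left(e^{\bar K/M(i\theta\omega/N_{\rm a})}-1\right)\right\}\frac{d\omega}\omega.\tag{11}$$

*Proof.* See Appendix D. ∎

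When $N_{\rm a},\bar K\to\infty$ with a fixed ratio, $K/\bar K\to1$ in probability. By (1), both SIRs then have the same limits in law as with $K$ fixed at $\bar K$.

## VI. Spectral Efficiency

The CDF of $C=\log_2(1+\mathsf{SIR})$ at $\zeta$ is that of the SIR at $2^\zeta-1$. It remains to find the spatial averages per user and per BS, $\bar C$ and $\bar C_\Sigma$.

**Proposition 5.** *With a uniform allocation and a fixed $K$, we have $\bar C_\Sigma^{\sf Unif}=K\bar C^{\sf Unif}$ and*

$$\bar C^{\sf Unif}=\log_2(e)\int_0^\infty\frac{1-e^{-zN_{\rm a}/K}}{M(z)}\,\frac{dz}z.\tag{12}$$

**Proposition 6.** *With an equal-SIR allocation and a fixed $K$, we have $\bar C_\Sigma^{\sf Eq}=K\bar C^{\sf Eq}$ and*

$$\bar C^{\sf Eq}=\log_2(e)\int_0^\infty\frac{1-e^{-z}}{M(z/N_{\rm a})^K}\,\frac{dz}z.\tag{13}$$

*Proof of both.* See Appendix D. ∎

For Poisson $K$, one sums (12) or (13) over $K=k$, with weights $p_k$ for $\bar C$ and weights $k\,e^{-\bar K}\bar K^k/k!$ for $\bar C_\Sigma$. The integrands are nonnegative, so the sums may be taken inside the integrals. In (13), with $M=M(z/N_{\rm a})$, this replaces $M^{-K}$ respectively by

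$$\frac{e^{\bar K/M}-1}{e^{\bar K}-1}\qquad\text{and}\qquad\frac{\bar K}M\,e^{\bar K/M-\bar K}.$$

These are the Poisson averages of [1, Sec. VII].

## VII. Conclusion

The forward-link expressions of [1] follow from one conditioning on the strongest BS and two rearrangements of the resulting function $\Psi$. The product form also accounts for the exponential lower tail: the interference-to-signal ratio always lies within one unit of an exponential variable.

## Appendix A: Proof of Lemma 1

Expanding the exponential in (2) gives

$$\Psi(s)=\sum_{n\ge0}\frac{-\delta}{n-\delta}\,\frac{(-s)^n}{n!}.$$

This is the power series of both $-\delta s^\delta\gamma(-\delta,s)$ and ${}_1F_1(-\delta,1-\delta,-s)$. The latter equals $e^{-s}M(s)$ by Kummer's transformation, ${}_1F_1(\alpha,\beta,-s)=e^{-s}\,{}_1F_1(\beta-\alpha,\beta,s)$.

We use Campbell's theorem [14, Sec. 3.2]. If a PPP on $(0,1)$ has intensity $\mu$ with $\int u\mu(u)\,du<\infty$, then the sum of its points has that integral as its mean. Its Laplace transform is $\exp\{-\int(1-e^{-su})\mu(u)\,du\}$ for $\Re s\ge0$.

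The points $T_\ell=cG_\ell^{-\delta}$ form a unit-rate PPP. Thus $T_0$ is a unit exponential and, given $T_0=t$, the others form a unit-rate PPP on $(t,\infty)$. The ratios $G_\ell/G_0=(t/T_\ell)^{1/\delta}$, $\ell\ge1$, then form a PPP on $(0,1)$ with intensity $t\delta u^{-\delta-1}$, and their sum is $X$. Therefore $\mathbb E[X]=\mathbb E[T_0]\,\delta/(1-\delta)=\delta/(1-\delta)$ and

$$\mathbb E[e^{-sX}]=\int_0^\infty e^{-t}\,e^{-t(\Psi(s)-1)}\,dt=\frac1{\Psi(s)}.$$

The integral converges because $\Re\Psi(s)\ge1$ for $\Re s\ge0$. ∎

## Appendix B: Proof of Lemma 2

Subtract $\Psi(-a)=0$ from (2), insert $e^{au}-e^{-su}=(a+s)\int_0^ue^{a(u-v)}e^{-sv}\,dv$, and exchange the two absolutely convergent integrals:

$$\Psi(s)=\delta\int_0^1(e^{au}-e^{-su})\,u^{-\delta-1}\,du=\frac{a+s}a\int_0^1e^{-sv}f(v)\,dv,\tag{14}$$

where

$$f(v)=a\delta\int_v^1e^{a(u-v)}\,u^{-\delta-1}\,du\ge0.$$

Setting $s=0$ shows that $f$ is a probability density on $(0,1)$. Let $V$ have this density, independently of $X$. By Lemma 1 and (14),

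$$\mathbb E[e^{-s(X+V)}]=\frac{\mathbb E[e^{-sV}]}{\Psi(s)}=\frac a{a+s},\qquad s\ge0,$$

so $X+V$ is exponential with rate $a$. Finally, (3) follows from

$$\{X+V>x+1\}\subseteq\{X>x\}\subseteq\{X+V>x\}.\qquad∎$$

## Appendix C: Proof of Lemma 3

Let $Z,Z'$ have density $\delta u^{-\delta-1}$ on $[1,\infty)$, with $X,Z,Z'$ independent. For $s>0$, put $A=\Gamma(1-\delta)s^\delta$ and $b=\mathbb E[e^{-sZ}]$.

Integration by parts gives $\delta\int_0^\infty(1-e^{-su})u^{-\delta-1}du=A$, of which the range $u\ge1$ contributes $1-b$. Hence $\Psi=A+b$, and

$$\frac1{s\Psi}=\frac1{sA}-\frac b{sA^2}+\frac{b^2}{sA^2\Psi}.$$

The left side is the Laplace transform of $x\mapsto\mathbb P[X\le x]$. Each term on the right is inverted by

$$\int_0^\infty e^{-sx}\,\mathbb E[(x-W)_+^\beta]\,dx=\frac{\Gamma(1+\beta)}{s^{1+\beta}}\,\mathbb E[e^{-sW}],\qquad W\ge0,\ \beta>0,$$

where $y_+=\max\{y,0\}$. By uniqueness of the Laplace transform and right-continuity, for all $x\ge0$,

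$$\mathbb P[X\le x]=x^\delta\operatorname{sinc}\delta-\frac{\mathbb E[(x-Z)_+^{2\delta}]-\mathbb E[(x-Z-Z'-X)_+^{2\delta}]}{\Gamma^2(1-\delta)\,\Gamma(1+2\delta)}.\tag{15}$$

The right side is continuous and vanishes at $0$, so $X$ has no atoms. Since $Z,Z'\ge1$, the first expectation vanishes for $x\le1$ and the second for $x\le2$.

For $y=x-1>0$, the substitution $u=1+yt$ and Euler's integral for ${}_2F_1$ give

$$\mathbb E[(x-Z)_+^{2\delta}]=\delta y^{1+2\delta}\int_0^1\frac{(1-t)^{2\delta}}{(1+yt)^{\delta+1}}\,dt=\frac{\delta y^{1+2\delta}}{1+2\delta}\;{}_2F_1(1,\delta+1;2\delta+2;-y).$$

The fraction in (15) therefore equals $B_\delta(1/y)$ for $1<x\le2$. ∎

## Appendix D: Proof of Propositions 1–6

By (1) and the absence of atoms, $F^{\sf Unif}(\theta)=\mathbb P[X>x]$ for fixed $K$. Thus (4) and (5) are Lemmas 2 and 3. The limit in Proposition 2 is the strong law of large numbers, with $\mathbb E[1+X]=1/(1-\delta)$.

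For the integral forms, let $Y=1/\mathsf{SIR}$ and $L(s)=\mathbb E[e^{-sY}]$. Lemma 1 gives $\mathbb E[e^{-s(1+X)}]=1/M(s)$. Hence, for fixed $K$,

$$L^{\sf Unif}(s)=\frac1{M(sK/N_{\rm a})},\qquad L^{\sf Eq}(s)=\frac1{M(s/N_{\rm a})^K}.\tag{16}$$

Whether $K$ is fixed or Poisson, $Y$ is positive, has a finite mean and has no atoms. Taking expectations in the Dirichlet and Frullani integrals,

$$\operatorname{sgn}(1-\theta Y)=\frac2\pi\int_0^\infty\sin\big(\omega(1-\theta Y)\big)\frac{d\omega}\omega,\qquad\log\Big(1+\frac1Y\Big)=\int_0^\infty(1-e^{-z})\,e^{-zY}\frac{dz}z,$$

gives the formulas of [12], [13]:

$$F(\theta)=\frac12-\frac1\pi\int_0^\infty\Im\{e^{i\omega}L(i\theta\omega)\}\frac{d\omega}\omega,\qquad\bar C=\log_2(e)\int_0^\infty(1-e^{-z})L(z)\frac{dz}z.\tag{17}$$

Integrals over $\omega$ are understood as limits of integrals over $[0,R]$. The first exchange is valid on $[0,R]$ because $\mathbb E[Y]<\infty$, and in the limit because truncated sine integrals are uniformly bounded. The second is valid by positivity.

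The remaining claims are substitutions in (17):

- $L^{\sf Eq}$ gives (9) and (13).
- $L^{\sf Unif}$ gives (6) on replacing $\omega$ by $\omega/(1-\theta K/N_{\rm a})$, and (12) on replacing $z$ by $zN_{\rm a}/K$.
- $L(s)=\sum_kp_kM(s/N_{\rm a})^{-k}=(e^{\bar K/M(s/N_{\rm a})}-1)/(e^{\bar K}-1)$ gives (11).

The per-BS averages follow by linearity. For Proposition 3, the conditional CDF given $K=k$ equals $1$ when $k\ge n$, and $\frac12-\frac1\pi I_k(\theta)$ otherwise. Averaging with weights $p_k$ gives (10), and averaging (8) gives the bounds on the approximation. ∎

## Appendix E: The Constant in the Lower Tail

This supplement proves (7) by the standard subtraction of a pole. Nothing in Appendices A–D depends on it.

Consider the continuous function $r(x)=e^{ax}\,\mathbb P[X>x]$ on $\mathbb R$. For $z=\sigma+i\omega$ with $0<\sigma<a$, Lemma 2 and (14) give

$$\int_{\mathbb R}e^{-zx}r(x)\,dx=\frac{\mathbb E[e^{(a-z)X}]}{a-z}=\frac1{(a-z)\,\Psi(z-a)}.$$

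By (14), the right side has a simple pole at $0$ with residue $\kappa=1/\mathbb E[e^{aV}]$. Subtract $\kappa/(z(z+1))$, the transform of $\kappa(1-e^{-x})_+$, and call the difference $D(z)$.

For $0\le\sigma\le a/2$ we have $\Psi(\sigma-a)\ge0$, so (2) yields

$$\Re\Psi(z-a)\ge\delta\int_0^1\frac{1-\cos\omega u}{u^{\delta+1}}\,du=\delta|\omega|^\delta\int_0^{|\omega|}\frac{1-\cos t}{t^{\delta+1}}\,dt.$$

Hence $D$ is continuous on that closed strip and is $O(|\omega|^{-1-\delta})$ uniformly in $\sigma$. Fourier inversion, followed by dominated convergence as $\sigma\downarrow0$, gives

$$r(x)-\kappa(1-e^{-x})_+=\frac1{2\pi}\int_{\mathbb R}e^{i\omega x}D(i\omega)\,d\omega.$$

By the Riemann–Lebesgue lemma, $r(x)\to\kappa$ as $x\to\infty$. Lastly,

$$\mathbb E[e^{aV}]=a\delta\int_0^1e^{au}u^{-\delta}\,du=\delta e^a,$$

where the second equality is $\Psi(-a)=0$ after an integration by parts in (2). Thus $\kappa=e^{s^\star}/\delta$. ∎
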